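\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\sA}{\mathcal A}
\newcommand{\sE}{\mathcal E}
\newcommand{\sF}{\mathcal F}
\newcommand{\sG}{\mathcal G}
\newcommand{\sL}{\mathcal L}
\newcommand{\sN}{\mathcal N}
\newcommand{\sO}{\mathcal O}
\newcommand{\sQ}{\mathcal Q}
\newcommand{\sT}{\mathcal T}
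\newcommand{\fd}{\mathfrak d}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\rto}{\dashrightarrow}

\title[Isotriviality over log Fano varieties]{Isotriviality over log Fano varieties via Kawamata--Viehweg vanishing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(X,\Delta)$ be a projective dlt pair with $-(K_X+\Delta)$ ample. Lohmann proved that a smooth family of canonically polarized manifolds, defined away from $\lfloor\Delta\rfloor$ and a set of codimension two, is isotrivial. We give a short proof of this theorem.

A result of Viehweg and Zuo reduces the problem to a statement about logarithmic differentials on $X$. We obtain that statement from one application of Kawamata--Viehweg vanishing, on the family of leaves of a foliation along a general curve. This replaces the minimal model program in Lohmann's proof, and the weak positivity theorems and orbifold covers in the later work of Campana--P\u{a}un and Ou.
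\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Introduction and main results}
We work over $\bC$. A \emph{smooth family of canonically polarized varieties} is a smooth projective morphism whose fibers are connected and have ample canonical bundle. It is \emph{isotrivial} if all its fibers are isomorphic. Kov\'acs showed that every such family over $\bP^1$, $\bC$ or $\bC^*$ is isotrivial \cite{Kov00}. Building on work of Kebekus and Kov\'acs \cite{KK10}, Lohmann proved the same for log Fano bases of any dimension.

\begin{thm}[Isotriviality Theorem, {\cite[Theorem 1.1]{Loh13}}]\label{thm:isotrivial}
Let $X$ be a normal projective variety and $\Delta$ an effective $\bR$-divisor such that $(X,\Delta)$ is dlt and $-(K_X+\Delta)$ is ample. Suppose that $T\subset X$ is closed of codimension at least two, and that $U:=X\setminus(T\cup\Supp\lfloor\Delta\rfloor)$ is smooth. Then every smooth family of canonically polarized varieties over $U$ is isotrivial.
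\end{thm}

The purpose of this paper is to simplify the proof. Like Lohmann, we take as given the theorem of Viehweg and Zuo \cite{VZ02} that a non-isotrivial family produces symmetric logarithmic differentials on its base. The work lies in showing that a log Fano pair does not carry these differentials. There are two established ways to do so.
\begin{enumerate}
\item Lohmann argues by induction on the dimension. He uses the minimal model program with scaling \cite{BCHM10}, a structure theorem for the moving cone, flops between $\bQ$-factorializations, and Bogomolov--Sommese vanishing for lc pairs \cite{GKKP11}.
\item The shortest route that we know in the later literature is to quote the generic semipositivity theorem of Campana and P\u{a}un \cite[Theorem 2.1]{CP15}, or its counterpart for $\bQ$-factorial pairs with nef anticanonical divisor, due to Ou \cite[Theorem 1.6]{Ou23}. Their proofs construct an algebraic foliation from an orbifold tangent sheaf on a ramified cover. They then rely on weak positivity for direct images of log pluricanonical sheaves, over a base of arbitrary dimension and with a correction for multiple fibers, see \cite[Theorem 4.13]{Cam04} and \cite[Proposition 4.1]{Dru17}.
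\end{enumerate}

We keep the foliation from the second route and remove the covers and the weak positivity theorem. What we prove is the following statement, which can also be deduced from the results just quoted.

\begin{thm}[Nefness Theorem]\label{thm:nef}
Let $(X,\Delta)$ be as in Theorem~\ref{thm:isotrivial}, with $n:=\dim X\geq1$, and let $H$ be a very ample divisor. If $a\gg0$ and $C$ is the intersection of $n-1$ general members of $|aH|$, then every quotient bundle of $T_X(-\log\lfloor\Delta\rfloor)|_C$ has non-negative degree.
\end{thm}

The simplification comes from the following observation. The leaves through the points of $C$ form a family $W\to C$, and this family has a section, because each point lies on its own leaf. The section stays away from the singularities of $X$ and of the foliation. If Theorem~\ref{thm:nef} failed, restriction to the section would map a cohomology group that vanishes by the Kawamata--Viehweg theorem onto $H^1(C,\omega_C)=\bC$.

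Besides this vanishing theorem, the proof of Theorem~\ref{thm:nef} uses only resolution of singularities, the Frobenius theorem, Chow varieties and textbook facts on semistable sheaves. It needs no minimal model program, no $\bQ$-factorialization, no extension theorem for differential forms and no induction.

\subsection{Outline of paper}
Section~\ref{sec:prelim} collects known material on pairs, slopes and foliations, and constructs the family $W\to C$. Section~\ref{sec:fano} contains the new argument. The vanishing theorem is applied in Lemma~\ref{lem:section}. From this we bound the degree of the normal sheaf of a foliation in Proposition~\ref{prop:normal}, and then prove Theorem~\ref{thm:nef}. Theorem~\ref{thm:isotrivial} is deduced in Section~\ref{sec:families}.

\subsection{Acknowledgements and related work}
The use of the Harder--Narasimhan filtration to produce a foliation is due to Miyaoka \cite{Miy87}. Our reduction of Theorem~\ref{thm:nef} to Proposition~\ref{prop:normal} follows \cite{CP15} and \cite{Ou23}, which are the closest earlier works. For $\bQ$-factorial $X$, that proposition is a special case of \cite[Theorem 1.10]{Ou23}. The family of leaves over a curve and the dimension count in Lemma~\ref{lem:algebraic} come from Bogomolov--McQuillan \cite{BM16} and Bost \cite{Bos01}, with roots in \cite{Har68}; see also \cite{KST07}.

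Lemma~\ref{lem:section} is a variant of the known principle that a relative anticanonical divisor is not ample, see \cite[Theorem 2]{Miy93}, \cite[Proposition 4.1]{PS98}, \cite[Theorem 3.1]{ADK08} and \cite[Section 5]{AD13}. Proving this principle by a vanishing theorem is also a known idea. Our contribution is to control the negative part of the boundary by a section, and to show that in this form the principle can replace weak positivity.

Taji proved isotriviality over all special quasi-projective bases \cite{Taj16}, using both \cite{CP15} and \cite{BCHM10}. Free curves on log Fano pairs are constructed in \cite{JLR25}, starting from Ou's theorem. Free rational curves are constructed in \cite{Xu26}, from the logarithmic bend-and-break of \cite{CT26} and the minimal model program. None of these results is used here.

\section{Pairs, slopes and foliations}\label{sec:prelim}

Throughout, $X$ is a normal projective variety of dimension $n\geq1$, and $H$ is a very ample divisor on $X$.

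\subsection{Pairs}
Our terminology is that of \cite{KM98}. A pair $(W,B)$, where $B$ may have negative coefficients, is \emph{sub-klt} if all divisors on and over $W$ have discrepancy greater than $-1$. For this it suffices to find one proper birational morphism $\nu:V\to W$, with $V$ smooth, such that $\nu^*(K_W+B)-K_V$ has snc support and coefficients less than one \cite[Lemma 2.30 and Corollary 2.31]{KM98}. As usual, $K_V$ and $K_W$ are defined here by the same rational form.

\begin{thm}[Kawamata--Viehweg vanishing, {\cite[Theorem 1-2-3]{KMM87}}]\label{thm:kv}
Let $V$ be a smooth projective variety, and $L$ a nef and big $\bQ$-divisor whose fractional part has snc support. Then $H^i(V,\sO_V(K_V+\lceil L\rceil))=0$ for $i>0$. \qed
\end{thm}

The next lemma is a standard perturbation, compare \cite[Proposition 2.43]{KM98} and \cite[Section 2]{Loh13}.

\begin{lem}[From dlt to klt]\label{lem:klt}
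Let $(X,\Delta)$ be as in Theorem~\ref{thm:isotrivial}, let $D:=\lfloor\Delta\rfloor$, and let $0<\delta<1$. Then there is a $\bQ$-divisor $\Gamma\geq(1-\delta)D$ such that $(X,\Gamma)$ is klt and $-(K_X+\Gamma)$ is ample.
\end{lem}

\begin{proof}
By the definition of dlt, there is a closed set $S\subset X$ such that $X\setminus S$ is smooth, $\Delta$ has snc support on $X\setminus S$, and every divisor with center in $S$ has discrepancy greater than $-1$. Choose a Cartier divisor $A$ such that the sheaf $\sO_X(D+A)$ is globally generated, and a general member $G\in|D+A|$. Then $G-D$ is Cartier. For $0<\varepsilon<\delta$ set
\[
\Gamma:=\Delta+\varepsilon(G-D).
\]
By Bertini's theorem, $\Gamma$ has snc support and coefficients less than one on $X\setminus S$, so the pair is klt there. On a fixed log resolution of $(X,\Delta+G)$ only finitely many discrepancies have to be checked, and those with center in $S$ stay greater than $-1$ for small $\varepsilon$. Ampleness is an open condition, so for small $\varepsilon$ the divisor $\Gamma$ has all required properties except rationality.

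The $\bR$-divisors $\Gamma'$ supported in $\Supp\Gamma$ for which $K_X+\Gamma'$ is $\bR$-Cartier form an affine space defined over $\bQ$. The required properties hold on a neighborhood of $\Gamma$ in this space, and we replace $\Gamma$ by a rational point of that neighborhood.
\end{proof}

\subsection{General curves and slopes}
For a fixed integer $a>0$, a \emph{general curve} $C\subset X$ is the intersection of $n-1$ general members of $|aH|$. If $n=1$, then $C=X$. A general curve is smooth and connected. It avoids any given closed set of codimension two, and it meets any given prime divisor without being contained in it. General curves cover a dense open subset of $X$. A given torsion-free sheaf $\sE$ is locally free near $C$, and $\deg\sE|_C=a^{n-1}c_1(\sE)\cdot H^{n-1}$ does not depend on the choice of $C$.

For a vector bundle $E$ on a smooth projective curve, $\mu_{\max}(E)$ is the largest slope of a subbundle, and $\mu_{\min}(E)=-\mu_{\max}(E^\vee)$ is the smallest slope of a quotient bundle.

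\begin{fact}\label{fact:slopes}
Let $E$ and $E'$ be vector bundles on a smooth projective curve.
\begin{enumerate}
\item\label{it:hom} If $\mu_{\min}(E)>\mu_{\max}(E')$, then $\Hom(E,E')=0$.
\item\label{it:tensor} Both $\mu_{\max}$ and $\mu_{\min}$ are additive on tensor products, because tensor products of semistable bundles are semistable \cite[Theorem 3.1.4]{HL10}. In particular, $\mu_{\max}(\Sym^jE^\vee)\leq-j\mu_{\min}(E)$.
\item\label{it:sections} If $\mu_{\max}(E)<m$ for an integer $m\geq0$, then $h^0(E)\leq m\rk E$. Indeed, a section that vanishes at $m$ points is zero by \textup{(\ref{it:hom})}.
\end{enumerate}
\end{fact}

\begin{thm}[Flenner's restriction theorem, {\cite[Theorem 7.1.1]{HL10}}]\label{thm:flenner}
If a torsion-free sheaf on $X$ is slope-semistable with respect to $H$, then for $a\gg0$ its restriction to a general curve is semistable. \qed
\end{thm}

\subsection{The family of leaves over a curve}\label{sec:leaves}
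A \emph{foliation} is a saturated subsheaf $\sF\subset T_X$ of rank $r$, with $0<r<n$, that is closed under the Lie bracket. Its \emph{normal sheaf} $\sN:=T_X/\sF$ has rank $q:=n-r$. We call $\sF$ \emph{positive} if $\mu_{\min}(\sF|_C)>0$ for a general curve $C$.

Let $X^\circ$ be the open set where $X$ is smooth and $\sN$ is locally free. Its complement has codimension at least two. By the Frobenius theorem, $X^\circ$ is covered by analytic charts with coordinates
\[
(x,y)=(x_1,\dots,x_r,y_1,\dots,y_q)
\]
in which $\sF$ is spanned by the fields $\partial/\partial x_i$. A prime divisor is \emph{invariant} if $\sF$ is tangent to it at its general point. It is then preserved by the flows of the $\partial/\partial x_i$, so it has local equations that depend only on $y$. For a divisor $\Gamma$, we write $\Gamma^{\inv}$ for the sum of its invariant components, taken with their coefficients.

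Let $C\subset X^\circ$ be a general curve, and let $\Sigma\subset C\times X$ be the graph of its inclusion. Near a point of $\Sigma$, consider the set of pairs $(c,z)\in C\times X$ with $y(z)=y(c)$. Its germ does not depend on the chart. These germs therefore glue to a connected, locally closed complex submanifold $\Lambda\subset C\times X^\circ$ of dimension $r+1$ that contains $\Sigma$. It has local coordinates $(c,x)$, in which the two projections are
\begin{equation}\tag{$*$}\label{eq:local}
f(c,x)=c\in C\qquad\text{and}\qquad e(c,x)=(x,y(c))\in X.
\end{equation}
In particular, $de$ identifies the normal bundle $T_{\Lambda/C}|_\Sigma$ of $\Sigma$ in $\Lambda$ with $\sF|_C$. The Zariski closure $\ol\Lambda\subset C\times X$ is irreducible, since $\Lambda$ is a connected manifold.

\begin{lem}[Algebraicity of leaves, \cite{BM16,Bos01}]\label{lem:algebraic}
If $\sF$ is positive, then $\dim\ol\Lambda=r+1$. Moreover, there is a dominant rational map $X\rto Z$ to a projective variety of dimension $q$ whose general fiber is the closure of a leaf.
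\end{lem}

\begin{proof}
Let $\sL$ be an ample line bundle on $C\times X$, and set $d:=\deg\sL|_\Sigma$ and $\mu:=\mu_{\min}(\sF|_C)>0$. A non-zero section of $\sL^k|_{\ol\Lambda}$, restricted to $\Lambda$, vanishes to some finite order $j$ along $\Sigma$. Its leading term is a section of $\Sym^j(\sF|_C)^\vee\otimes\sL^k|_\Sigma$, and this bundle has $\mu_{\max}\leq kd-j\mu$. Filtering by $j$ and using Fact~\ref{fact:slopes}, we get
\[
h^0(\ol\Lambda,\sL^k)\leq\sum_{0\leq j\leq kd/\mu}(kd+1)\binom{j+r-1}{r-1}=O(k^{r+1}).
\]
Hence $\dim\ol\Lambda=r+1$.

The fiber of $\ol\Lambda$ over $c\in C$ thus has dimension $r$, and it contains the leaf through $c$. So the leaf through a general point of $X$ is algebraic. In this situation the Chow variety of $X$ contains a subvariety $Z$ whose general point is the closure of a leaf, and whose universal cycle maps birationally onto $X$. This is a standard consequence of the countability of the set of components of the Chow variety, see \cite[Lemma 3.2]{AD13}.
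\end{proof}

\begin{notation}\label{not:W}
For a positive foliation, let $W$ be the normalization of $\ol\Lambda$, with projections $f:W\to C$ and $e:W\to X$. The morphism $(f,e):W\to C\times X$ is finite. Since $\dim\Lambda=\dim\ol\Lambda$, the manifold $\Lambda$ is locally an analytic branch of $\ol\Lambda$. It therefore lifts isomorphically to an analytically open subset of $W$, which we still call $\Lambda$. In particular, $\Sigma$ lifts to a section $\sigma:C\to W$ of $f$, and \eqref{eq:local} describes $f$ and $e$ near this section.
\end{notation}

\section{Foliations on log Fano varieties}\label{sec:fano}

\subsection{Fibrations with a section}
We write $K_{W/C}:=K_W-f^*K_C$. In the following lemma, the negative part of $B$ is arbitrary away from the section, and so are the singularities of $(W,B)$ over finitely many points of $C$. For this reason we will not have to prepare the degenerate fibers of the family of leaves.

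\begin{lem}[Section Lemma]\label{lem:section}
Let $f:W\to C$ be a morphism from a normal projective variety to a smooth projective curve, with a section $\sigma$. Let $B$ be a $\bQ$-divisor such that $K_W+B$ is $\bQ$-Cartier. Assume that
\begin{enumerate}
\item\label{it:effective} no component of $B$ with negative coefficient meets $\sigma(C)$, and
\item\label{it:subklt} $(W,B)$ is sub-klt over a dense open subset $C^\circ\subset C$.
\end{enumerate}
Then $-(K_{W/C}+B)$ is not ample.
\end{lem}

\begin{proof}
Let $\rho:\wt W\to W$ be a projective log resolution, and write $K_{\wt W}+\wt B=\rho^*(K_W+B)$. Set $h:=f\circ\rho$ and
\[
\sE:=h_*\sO_{\wt W}(\lceil-\wt B\rceil).
\]
A local section of $\sE$ is a rational function on $W$ with poles only along components of $B$ that have negative coefficient. By (\ref{it:effective}) and normality, it is regular along the section. So pulling back by $\sigma$ defines a map of $\sO_C$-modules $\sE\to\sO_C$. By (\ref{it:subklt}), the divisor $\lceil-\wt B\rceil$ is effective over $C^\circ$, so the constant $1$ is a section of $\sE|_{C^\circ}$. The map $\sE\to\sO_C$ is therefore generically surjective. As $C$ is a curve, it induces a surjection
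\[
H^1(C,\omega_C\otimes\sE)\twoheadrightarrow H^1(C,\omega_C)\neq0.
\]
Now set $L:=-\rho^*(K_{W/C}+B)$, so that $K_{\wt W}+\lceil L\rceil=h^*K_C+\lceil-\wt B\rceil$. The Leray spectral sequence gives an injection
\[
H^1(C,\omega_C\otimes\sE)\hookrightarrow H^1\bigl(\wt W,\sO_{\wt W}(K_{\wt W}+\lceil L\rceil)\bigr).
\]
If $-(K_{W/C}+B)$ were ample, then $L$ would be nef and big, and the group on the right would vanish by Theorem~\ref{thm:kv}.
\end{proof}

\subsection{The degree of the normal sheaf}

\begin{prop}\label{prop:normal}
Let $\Gamma$ be an effective $\bQ$-divisor such that $(X,\Gamma)$ is klt and $-(K_X+\Gamma)$ is ample. Let $\sF$ be a positive foliation with normal sheaf $\sN$. Then a general curve $C$ satisfies
\[
\deg\sN|_C\geq\Gamma^{\inv}\cdot C.
\]
\end{prop}

\begin{proof}
We define a divisor $B$ on the family of leaves and check the two assumptions of Lemma~\ref{lem:section}.

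\smallskip
\noindent\emph{Step 1: Definition of $B$.}
Let $X\rto Z$ be the map of Lemma~\ref{lem:algebraic}. Choose a log resolution $\pi:Y\to X$ of $(X,\Gamma)$ on which it becomes a morphism $g:Y\to Z$. Let $\zeta\neq0$ be a rational $q$-form on $Z$, and let $\eta$ be its pullback to $X$. On $X^\circ$, the form $\eta$ is a rational section of the line bundle $\det\sN^\vee\subset\Omega^q_{X^\circ}$. Let $R$ be the divisor of this section. Choose a rational $r$-form $\alpha$ on $X$ with $\alpha\wedge\eta\neq0$, and define both $K_X$ and $K_Y$ by the form $\alpha\wedge\eta$. Write
\[
K_Y+\Gamma_Y=\pi^*(K_X+\Gamma).
\]
Then $\Gamma_Y$ has snc support and coefficients less than one. By generic smoothness, there is a smooth dense open set $Z^\circ\subset Z$ on which $\zeta$ has no zeros or poles, and over which $Y$ and all strata of $\Supp\Gamma_Y$ are smooth. We may assume that the fibers of $g$ over $Z^\circ$ are irreducible.

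Now take a curve $C$ that is general with respect to these choices. Thus $\pi$ is an isomorphism over a neighborhood of $C$, and we may regard $C$ as a curve in $Y$. It meets $g^{-1}(Z^\circ)$, and it is not contained in the support of $K_X$, $R$ or $\Gamma$. The $\bQ$-divisor
\[
\fd:=(R+\Gamma^{\inv})|_C
\]
has degree $\Gamma^{\inv}\cdot C-\deg\sN|_C$, so we have to show that $\deg\fd\leq0$.

Let $W$, $f$, $e$ and $\sigma$ be as in Notation~\ref{not:W}. Define $K_C$ by a rational $1$-form $\tau\neq0$, and $K_W$ by the form $e^*\alpha\wedge f^*\tau$, which is non-zero by the formula in Step~2. Set
\begin{equation}\label{eq:B}
B:=e^*(K_X+\Gamma)-K_{W/C}-f^*\fd.
\end{equation}
Then $K_W+B$ is $\bQ$-Cartier.

\smallskip
\noindent\emph{Step 2: $B$ is effective near the section.}
Take a chart $(x,y)$ at a point of $C$, and write $dx:=dx_1\wedge\dots\wedge dx_r$ and $dy:=dy_1\wedge\dots\wedge dy_q$. There are meromorphic functions $u$ and $v$ with
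\[
\eta=u\,dy\qquad\text{and}\qquad\alpha=v\,dx+(\text{terms that contain some }dy_j).
\]
In this chart $R=\dv(u)$ and $K_X=\dv(u)+\dv(v)$. In particular, $v$ is a unit at a general point of $C$. By \eqref{eq:local}, each $e^*dy_j$ is pulled back from $C$, so
\[
e^*\alpha\wedge f^*\tau=(e^*v)\,dx\wedge f^*\tau.
\]
Hence $K_{W/C}=\dv(e^*v)=e^*(K_X-R)$ near $\sigma(C)$.

The form $\eta$ is closed, being the pullback of a form of top degree. So $u$ depends only on $y$. The same holds for local equations of the components of $\Gamma^{\inv}$. Using \eqref{eq:local} again, we get $e^*(R+\Gamma^{\inv})=f^*\fd$ near $\sigma(C)$. Substituting both identities into \eqref{eq:B} gives
\[
B=e^*(\Gamma-\Gamma^{\inv})\geq0\qquad\text{near }\sigma(C).
\]

\smallskip
\noindent\emph{Step 3: $(W,B)$ is sub-klt over a dense open subset of $C$.}
Set
\[
C^\circ:=\bigl(C\cap g^{-1}(Z^\circ)\bigr)\setminus\Supp\fd\qquad\text{and}\qquad V:=C^\circ\times_ZY,
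\]
and let $p:V\to Y$ be the projection. By the choice of $Z^\circ$, the variety $V$ is smooth and irreducible of dimension $r+1$, and $p^*\Gamma_Y$ has snc support and coefficients less than one.

Let $c\in C^\circ$. Near $c$, the map $\pi$ is an isomorphism and $g$ is a submersion that defines $\sF$. So $V$ coincides with $\Lambda$ near $(c,c)$. It follows that $\mathrm{id}\times\pi$ maps $V$ properly and birationally onto $\ol\Lambda\cap(C^\circ\times X)$. Since $V$ is normal, we obtain a proper birational morphism $\nu:V\to f^{-1}(C^\circ)$ over $C^\circ$ with $e\circ\nu=\pi\circ p$.

Over $Z^\circ$, the wedge product with $g^*\zeta$ is an isomorphism $\Omega^r_{Y/Z}\to\omega_Y$. There $K_Y$ is therefore the divisor of $\alpha$, viewed as a rational section of $\Omega^r_{Y/Z}$. Relative differentials commute with base change, so $K_{V/C^\circ}=p^*K_Y$, where $K_V$ is defined by the same form as $K_W$. Now \eqref{eq:B} gives
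\[
\nu^*(K_{W/C}+B)=p^*(K_Y+\Gamma_Y)=K_{V/C^\circ}+p^*\Gamma_Y.
\]
Hence $(W,B)$ is sub-klt over $C^\circ$.

\smallskip
\noindent\emph{Step 4: End of proof.}
By Lemma~\ref{lem:section}, the divisor
\[
-(K_{W/C}+B)=f^*\fd-e^*(K_X+\Gamma)
\]
is not ample. If $\deg\fd$ were positive, it would be the pullback of an ample divisor on $C\times X$ by the finite morphism $(f,e)$, and so it would be ample. Thus $\deg\fd\leq0$.
\end{proof}

\begin{rem}
Negative coefficients in $B$ already occur for $X=\bP^2$, $\Gamma=0$ and the pencil of lines through a point $o$. Here $W$ is a ruled surface, the curve $C\times\{o\}$ has coefficient $-1$ in $B$, and the sheaf $\sE$ in the proof of Lemma~\ref{lem:section} has rank two. The section is what provides a map from $\sE$ to $\sO_C$.
\end{rem}

\subsection{Proof of Theorem \ref*{thm:nef}}
Set $D:=\lfloor\Delta\rfloor$, and let $\sT:=T_X(-\log D)$ be the sheaf of vector fields that preserve the ideal of $D$. It is closed under the Lie bracket. Consider its Harder--Narasimhan filtration with respect to $H$. Let $\sG\subset\sT$ be the step that collects the graded pieces of positive slope, and set $\sQ:=\sT/\sG$. By Theorem~\ref{thm:flenner}, for $a\gg0$ all graded pieces remain semistable on a general curve $C$. Since
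\[
\deg\sT|_C=-(K_X+D)\cdot C\geq-(K_X+\Delta)\cdot C>0,
\]
the sheaf $\sG$ is not zero. If $\sQ=0$, we are done. Otherwise $\sQ$ is torsion-free, and
\[
\mu_{\min}(\sG|_C)>0\geq\mu_{\max}(\sQ|_C).
\]
It suffices to show that $\deg\sQ|_C\geq0$. Indeed, $\sQ|_C$ is then semistable of degree zero, which gives $\mu_{\min}(\sT|_C)=0$.

The Lie bracket induces an $\sO_X$-linear map $\sG\otimes\sG\to\sQ$. By Fact~\ref{fact:slopes} it vanishes on a general curve, so it is zero. The saturation $\sF$ of $\sG$ in $T_X$ is therefore a foliation. It is positive, because every quotient bundle of $\sF|_C$ contains a quotient of $\sG|_C$ as a subsheaf of full rank.

The natural map $\sQ\to\sN=T_X/\sF$ is generically an isomorphism, hence injective. Its cokernel is $T_X/(\sT+\sF)$, which is supported on $D$. At a general point of a component $P$ of $D$, the sheaf $T_X/\sT$ is the normal line bundle of $P$. The image of $\sF$ in it is zero if $P$ is invariant, and is everything otherwise. Thus $c_1(\sQ)=c_1(\sN)-D^{\inv}$.

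Given $0<\delta<1$, apply Proposition~\ref{prop:normal} to the divisor $\Gamma$ of Lemma~\ref{lem:klt}. Since $\Gamma^{\inv}\geq(1-\delta)D^{\inv}$, we obtain
\[
\deg\sQ|_C=\deg\sN|_C-D^{\inv}\cdot C\geq-\delta\,D^{\inv}\cdot C.
\]
These numbers do not depend on the choice of the general curve, so we may let $\delta$ tend to zero. \qed

\section{Families over log Fano varieties}\label{sec:families}

\subsection{A result of Viehweg and Zuo}
The following theorem is the only fact about families that we use. Viehweg and Zuo show that $\kappa(\sA)$ is at least the variation of the family, that is, the dimension of the image of the moduli map.

\begin{thm}[{\cite[Theorem 1.4(i)]{VZ02}}]\label{thm:vz}
Let $\wt X$ be a smooth projective variety and $S$ a reduced snc divisor on it. If $\wt X\setminus S$ carries a non-isotrivial smooth family of canonically polarized varieties, then for some $m>0$ there is an invertible subsheaf $\sA\subset\Sym^m\Omega^1_{\wt X}(\log S)$ with $\kappa(\sA)\geq1$. \qed
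\end{thm}

\subsection{Proof of Theorem \ref*{thm:isotrivial}}
Suppose that $U$ carries a non-isotrivial family. Choose a projective resolution $\pi:\wt X\to X$ such that $S:=\pi^{-1}(X\setminus U)$ is an snc divisor, possibly empty. The pullback of the family to $\wt X\setminus S$ is not isotrivial, so Theorem~\ref{thm:vz} provides a sheaf $\sA$.

Outside a subset of codimension at least two in $X$, the morphism $\pi$ is an isomorphism that identifies $S$ with $\lfloor\Delta\rfloor$. A general curve $C$ as in Theorem~\ref{thm:nef} avoids this subset. We may thus regard it as a curve in $\wt X$, and we obtain a non-zero map
\[
\sA|_C\longrightarrow\Sym^m\bigl(T_X(-\log\lfloor\Delta\rfloor)|_C\bigr)^\vee.
\]
By Theorem~\ref{thm:nef} and Fact~\ref{fact:slopes}(\ref{it:tensor}), the target has $\mu_{\max}\leq0$. Hence $\deg\sA|_C\leq0$.

On the other hand, some positive power of $\sA$ has two linearly independent sections $s_0$ and $s_1$. The non-constant rational function $s_1/s_0$ vanishes along a prime divisor of $X$, and $C$ meets this divisor. For general $C$, the section $s_1|_C$ is therefore not identically zero but has a zero. So $\deg\sA|_C>0$, a contradiction. \qed

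\end{document}
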